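\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Problem}[theorem]{Problem}

\title{A short proof of Rosenfeld's criterion for avoiding squares\\ in the presence of forced letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosenfeld gave a criterion under which the holes of an infinite partial word can be filled without creating a square. We give a short proof of the full criterion. It rests on the remark that, to rebuild the first square of a word, one needs its period but not its position. The same remark shows that over six or more letters squares remain avoidable whenever no two forced positions are adjacent. This needs no computer, whereas the original proof used tens of gigabytes of memory.
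\end{abstract}

\section{Introduction}
Writing a non-empty word twice in a row produces a \emph{square}, and a word in which no square occurs is \emph{square-free}. Thus \emph{murmur} is a square, \emph{banana} contains one, and \emph{abracadabra} is square-free. Three letters suffice to write an infinite square-free word, by a theorem of Thue \cite{Thue}. Starting from a question of Harju \cite{Harju}, Currie, Harju, Ochem and Rampersad \cite{CHOR} asked whether this remains true when some letters are prescribed. Rosenfeld \cite{Forced} studied the question in the following form.

\begin{Problem}
Given an alphabet $\Sigma$, find the least integer $d(\Sigma)$ with the following property. However letters of $\Sigma$ are prescribed at positions pairwise at distance at least $d(\Sigma)$, some infinite square-free word over $\Sigma$ has these letters at these positions.
\end{Problem}

For three letters, $d(\Sigma)\le30$ was proved in \cite{CHOR}. Rosenfeld obtained $7\le d(\Sigma)\le19$ for three letters, $d(\Sigma)=3$ for four, and $d(\Sigma)=2$ for six or more. His upper bounds come from checking by computer the hypotheses of his main theorem \cite[Theorem~4]{Forced}. That theorem says that a language which avoids short squares, and which branches enough in spite of the forced letters, contains infinitely many square-free words that respect these letters.

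We give a simpler proof of this main theorem, with the same hypotheses and constants. We keep Rosenfeld's frame: words grow block by block, an induction controls the growth of their number, and failed extensions are grouped by the block containing the centre of a square. We also keep his bound on the number of ways to finish a word after the square. This frame descends from the work of Kolpakov \cite{Kolpakov} and from the power series method \cite{BellGoh,Ochem}.

What we replace is the technical core, \cite[Lemmas~5 and~6]{Forced}. There, one shows that squares with a common centre have well separated periods, maximizes a sum over all separated families of periods, treats the last admissible block by a further argument, and adds up the bounds by a second induction. Here the first three steps give way to Lemma~\ref{copy}, and the last to a telescoping sum. Lemma~\ref{copy} allows us to sort failed extensions by period. Doing so is standard when words grow one letter at a time, because the new square is then a suffix \cite{Counting,Lists4,Lists3}. Our point is that it still works when the end of the square is unknown.

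Section~\ref{secdef} sets up the notation and Section~\ref{secidea} presents Lemma~\ref{copy}. The main theorem is proved in Section~\ref{secmain}. Section~\ref{secapp}, which is independent of it, uses the same lemma to settle the case of six letters by hand. For smaller alphabets, applying the theorem still requires the computations of \cite{Forced}, which we do not revisit.

\section{Definitions and notations}\label{secdef}
The alphabet $\Sigma$ is finite, $\varepsilon$ is the empty word, and $y[j]$ is the letter of $y$ at position $j\ge1$. The \emph{period} of a square $uu$ is $|u|$.

A \emph{partial word} may use, besides the letters of $\Sigma$, a symbol $\diamond$ called a \emph{hole}. Its other positions are \emph{forced}. A word $y$ is \emph{compatible} with a partial word $\mu$ if $|y|\le|\mu|$ and $y[j]=\mu[j]$ at every forced position $j\le|y|$. The finite square-free words compatible with $\mu$ form the set $S(\mu)$. When $S(\mu)$ is infinite, K\H{o}nig's lemma provides an infinite square-free word compatible with $\mu$. The infinite concatenations of elements of a set $W$ form the set $W^\omega$.

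Suppose that $y$ is not square-free, and let $e$ be the length of its shortest prefix that contains a square. The \emph{first square} of $y$ is the shortest square that is a suffix of this prefix. If its period is $q$, we call $e$ its \emph{end} and $c=e-q$ its \emph{centre}. Then
\begin{equation}\label{rule}
y[j]=y[j-q]\qquad\text{for } c<j\le e.
\end{equation}

\section{Idea of Theorem~\ref{main}}\label{secidea}
Suppose that a word is built from blocks, that its first square ends in the last block, of length $k$, and that the centre lies in an earlier block, of length $h$. Let $z$ be the prefix that stops with that earlier block. Given the centre and the end, \eqref{rule} rebuilds the word from $z$ up to the end of the square. This leaves $hk$ cases, and the hard part of the proof in \cite{Forced} consists in reducing their number.

But the period $q$ is all that we need. Starting from $z$, we repeatedly copy the letter $q$ places back, and we stop as soon as a square appears.

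\begin{lemma}\label{copy}
Let $y$ and $y'$ be words whose first squares have the same period. Suppose that they have a common prefix $z$ such that both centres are at most $|z|$. Then the two first squares have the same end $e$, and $y$ and $y'$ have the same first $e$ letters.
\end{lemma}
\begin{proof}
Let $q$ be the period, and let the ends be $e\le e'$. We check that $y[j]=y'[j]$ for $j\le e$, by induction on $j$. This is given for $j\le|z|$. For $|z|<j\le e$, equation \eqref{rule} applies to both words, so $y[j]=y[j-q]=y'[j-q]=y'[j]$. Hence the first $e$ letters of $y'$ contain a square, and $e'=e$.
\end{proof}

The period $q=e-c$ takes only $h+k-1$ values. Accordingly, we will need only $h+k-1$ of the terms of the double sum $\alpha(h,k)$ below.

\section{The main theorem}\label{secmain}
The following is \cite[Theorem~4]{Forced}. Its numerical condition depends only on the lengths of the words of $W$, so we write it in terms of these lengths.

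\begin{theorem}[Rosenfeld]\label{main}
Let $W$ be a finite non-empty set of non-empty finite partial words over $\Sigma$, let $K=\{|w|:w\in W\}$, and let $p\ge2\max K$ be an integer. Let $f:\mathbb N_{>0}\to\mathbb N_{>0}$, and let $0<x_k<1$ for each $k\in K$. Put $g_k(t)=\min\{f(k),(|\Sigma|-1)^t\}$ and
\[
\alpha(h,k)=\sum_{m=1}^{h}\sum_{j=0}^{\lfloor (k-1)/m\rfloor}g_k(k-1-jm),
\qquad
\alpha'(r,k)=\sum_{t=0}^{r-1}g_k(t).
\]
Let $\beta(j)$ be the largest product $x_{h_1}\cdots x_{h_m}$ with $m\ge0$, $h_1,\dots,h_m\in K$ and $h_1+\dots+h_m=j$, or $0$ if there is no such product. Assume the following, for some language $L\subseteq\Sigma^*$.
\begin{enumerate}[(I)]
\item The empty word is in $L$.
\item Whenever $u\in L$ and $w\in W$, at least $f(|w|)$ words $v$ of length $|w|$ are compatible with $w$ and satisfy $uv\in L$.
\item Every square occurring in a word of $L$ has period at least $p$.
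\item For every $k\in K$,
\[
f(k)-\max_{\substack{h,h'\in K\\ 1\le r\le h'}}
\left\{\beta(r+p-k-h')\left(\alpha'(r,k)+\frac{x_{h'}\,\alpha(h,k)}{1-x_h}\right)\right\}\ge\frac1{x_k}.
\]
\end{enumerate}
Then $S(\mu)$ is infinite for every $\mu\in W^\omega$.
\end{theorem}

\begin{proof}
Write $\mu=w_1w_2\cdots$ with $w_i\in W$, and put $k_i=|w_i|$ and $\ell_i=k_1+\dots+k_i$. \emph{Block $i$} consists of the positions $\ell_{i-1}+1,\dots,\ell_i$. Let $T_0=\{\varepsilon\}$. Form $T_n\subseteq L$ by choosing, for each word of $T_{n-1}$, exactly $f(k_n)$ of the extensions that (II) provides for $w_n$. Let $S_n\subseteq S(\mu)$ be the set of square-free words of $T_n$, and let $s_n=|S_n|$. As $s_0=1$, it suffices to prove that
\begin{equation}\label{growth}
s_{n-1}\le x_{k_n}s_n\qquad\text{for all }n\ge1.
\end{equation}

Fix $n$, assume \eqref{growth} for all smaller indices, and put $k=k_n$. Let $F$ be the set of words of $T_n\setminus S_n$ that extend a word of $S_{n-1}$, so that
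\[
s_n=f(k)s_{n-1}-|F|.
\]
If $F$ is empty we are done, since (IV) gives $f(k)\ge1/x_k$. Otherwise $\ell_n\ge2p$ by (III), so $\ell_n-p$ is the $r$th position of some block $d$:
\[
\ell_n-p=\ell_{d-1}+r,\qquad 1\le r\le k_d.
\]
Here $d<n$, because $p\ge k$. The next bound is proved in Section~\ref{seclemma}.

\begin{lemma}\label{count}
We have $|F|\le\alpha'(r,k)\,s_d+\sum_{i=1}^{d-1}\alpha(k_i,k)\,s_i$.
\end{lemma}

Let $M=\max_{h\in K}\alpha(h,k)/(1-x_h)$. For $1\le i<d$, the induction hypothesis gives
\[
\alpha(k_i,k)\,s_i\le M(1-x_{k_i})s_i\le M(s_i-s_{i-1}).
\]
So the sum in Lemma~\ref{count} is at most $Ms_{d-1}\le Mx_{k_d}s_d$. Moreover, $k_{d+1}+\dots+k_{n-1}=r+p-k-k_d$, so the induction hypothesis also gives
\[
s_d\le x_{k_{d+1}}\cdots x_{k_{n-1}}\,s_{n-1}\le\beta(r+p-k-k_d)\,s_{n-1}.
\]
Using (IV) with $h'=k_d$, we obtain
\[
|F|\le\beta(r+p-k-k_d)\bigl(\alpha'(r,k)+x_{k_d}M\bigr)s_{n-1}\le\bigl(f(k)-1/x_k\bigr)s_{n-1}.
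\]
Hence $s_n\ge s_{n-1}/x_k$, which is \eqref{growth}.
\end{proof}

\subsection{Proof of Lemma~\ref{count}}\label{seclemma}
\begin{proof}
As $p\ge2$, adjacent letters are distinct in every word of $L$. Since $L$ contains arbitrarily long words, $|\Sigma|\ge2$, and so $g_k$ is non-decreasing.

Let $y\in F$, and let its first square have end $e$, period $q$ and centre $c$. Then $e$ lies in block $n$. Since $c=e-q\le\ell_n-p$, the centre lies in some block $i\le d$. As $i<n$, the prefix $z$ of $y$ of length $\ell_i$ belongs to $S_i$. We label $y$ by the pair $(z,t)$, where
\[
t=(\ell_n-e)+(c-\ell_{i-1}-1)=\ell_n-\ell_{i-1}-1-q.
\]
The two brackets lie in $[0,k-1]$ and $[0,k_i-1]$ respectively. Hence
\[
0\le t\le k+k_i-2\qquad\text{and}\qquad \ell_n-e\le\min\{t,k-1\}.
\]
If $i=d$, then $q\ge p$ also gives $t\le r-1$.

The label determines $q$. So, by Lemma~\ref{copy}, the words with a given label have the same $e$ and the same first $e$ letters. They therefore extend a single word of $T_{n-1}$, and there are at most $f(k)$ of them. There are also at most $(|\Sigma|-1)^{\ell_n-e}$ of them, since each remaining letter differs from the one before. Thus at most $g_k(\min\{t,k-1\})$ words have the label $(z,t)$.

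We now sum over $t$. A word $z\in S_d$ accounts for at most $\sum_{t=0}^{r-1}g_k(t)=\alpha'(r,k)$ words of $F$. A word $z\in S_i$ with $i<d$ accounts for at most
\begin{equation}\label{better}
\sum_{t=0}^{k-1}g_k(t)+(k_i-1)\,g_k(k-1)
\end{equation}
words of $F$. This is at most $\alpha(k_i,k)$: the first part consists of the terms of $\alpha(k_i,k)$ with $m=1$, and the second of its terms with $m\ge2$ and $j=0$.
\end{proof}

Inequality \eqref{growth} also recovers Rosenfeld's exponential bound $s_n\ge(x_{k_1}\cdots x_{k_n})^{-1}$. Furthermore, by \eqref{better}, Theorem~\ref{main} remains true when $\alpha(h,k)$ is replaced by $\alpha'(k,k)+(h-1)g_k(k-1)$. This coefficient is strictly smaller whenever $h\ge2$ and $k\ge3$.

\section{Application of Lemma~\ref{copy}}\label{secapp}
In \cite{Forced}, the next result is deduced from Theorem~\ref{main} with $p=12$, using a language $L$ whose existence is checked by computer. With Lemma~\ref{copy} it is enough to exclude squares of period $1$ beforehand, because a forced letter almost always reveals the period of the others. The induction is modelled on Rosenfeld's argument for lists of size four \cite{Counting}.

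\begin{theorem}[Rosenfeld]
Every alphabet $\Sigma$ with at least six letters satisfies $d(\Sigma)=2$.
\end{theorem}
\begin{proof}
Forcing the same letter at two adjacent positions shows that $d(\Sigma)\ge2$. Now let $\mu$ be an infinite partial word with no two adjacent forced positions. We may prepend symbols to $\mu$ and force more letters, since a square-free word compatible with the result yields one for $\mu$. Every integer greater than $1$ is a sum of $2$s and $3$s. So we may assume that $\mu=w_0w_1w_2\cdots$, where $w_0$ is a letter, each later block is $\diamond$ or ${\diamond}b$ for some $b\in\Sigma$, and no two consecutive blocks both equal $\diamond$.

In this proof, $\ell_n=|w_0\cdots w_n|$, the set $S_n$ consists of all words of $S(\mu)$ of length $\ell_n$, and $s_n=|S_n|$. Since $s_0=1$, it suffices to show that for all $n\ge1$,
\[
s_n\ge2s_{n-1},\qquad\text{and}\qquad s_n\ge3s_{n-1}\ \text{ if }w_n={\diamond}.
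\]
Assume this for the indices below $n$. Then
\begin{equation}\label{geometric}
s_0+\dots+s_i\le2s_i\qquad\text{for all }i<n.
\end{equation}

Put $m=\ell_{n-1}$. A \emph{candidate} is a word of length $\ell_n$ that is compatible with $\mu$, extends a word $u\in S_{n-1}$, and has no two equal adjacent letters. Only the letter at position $m+1$ has to be chosen. So each $u$ has at least four candidates, and at least five if $w_n={\diamond}$ or $w_n={\diamond}\,u[m]$.

Call a candidate $y$ \emph{bad} if it is not square-free. Its first square then has period $q\ge2$ and end $e\in\{m+1,m+2\}$, so the centre $c$ lies in a block $i\le n-1$. Let $z\in S_i$ be the prefix of $y$ of length $\ell_i$, so that $c\in\{|z|-1,|z|\}$. No hole remains to be filled after position $e$. Hence, by Lemma~\ref{copy}, the pair $(z,q)$ determines $y$.

\medskip\noindent
\textbf{Case 1: $w_{n-1}$ ends with a letter $a$.}
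Put $j=|z|-1+q$. Then $j\in\{e-1,e\}$, so $m\le j\le\ell_n$, and by \eqref{rule} the penultimate letter of $z$ is $y[j]$. We have $y[m]=a$ and $y[m+1]\ne a$. If $w_n={\diamond}b$, we also have $y[m+1]\ne b$ and $y[m+2]=b$.

If $w_n\ne{\diamond}a$, the penultimate letter of $z$ therefore determines $j$, so $z$ determines $q$ and $y$. By \eqref{geometric}, at most $2s_{n-1}$ candidates are bad. Thus $s_n\ge(4-2)s_{n-1}$, and $s_n\ge(5-2)s_{n-1}$ when $w_n={\diamond}$.

If $w_n={\diamond}a$, the same argument shows that at most $2s_{n-1}$ bad candidates have $j\le m+1$. A bad candidate with $j=m+2$ is also determined by $z$. It has $j=e$, that is, $c=|z|-1$. So block $i$ has length two and its hole is filled with $a$, and $z$ is determined by its prefix in $S_{i-1}$. By \eqref{geometric}, there are at most $\sum_{i=1}^{n-1}s_{i-1}\le s_{n-1}$ such candidates. Thus $s_n\ge(5-2-1)s_{n-1}$.

\medskip\noindent
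\textbf{Case 2: $w_{n-1}={\diamond}$.}
Then $n\ge2$, $s_{n-1}\ge3s_{n-2}$, and $w_n={\diamond}b$ for some letter $b$. A bad candidate with $i=n-1$ has $c=m$ and $q=2$, so it extends a word $u$ with $u[m]=b$. Such a word $u$ has at least five candidates, and at most one of them is of this kind. After discarding these, we still have at least $4s_{n-1}$ candidates.

For a given $z\in S_i$ with $i\le n-2$, the period $q=e-c$ takes at most three values. So at most $3(s_0+\dots+s_{n-2})\le6s_{n-2}\le2s_{n-1}$ of the remaining candidates are bad, and $s_n\ge(4-2)s_{n-1}$.
\end{proof}

\begin{thebibliography}{10}
\bibitem{BellGoh}
J.~P. Bell and T.~L. Goh.
\newblock Exponential lower bounds for the number of words of uniform length avoiding a pattern.
\newblock {\em Information and Computation}, 205(9):1295--1306, 2007.

\bibitem{CHOR}
J.~Currie, T.~Harju, P.~Ochem, and N.~Rampersad.
\newblock Some further results on squarefree arithmetic progressions in infinite words.
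\newblock {\em Theoretical Computer Science}, 799:140--148, 2019.

\bibitem{Harju}
T.~Harju.
\newblock On square-free arithmetic progressions in infinite words.
\newblock {\em Theoretical Computer Science}, 2018.

\bibitem{Kolpakov}
R.~M. Kolpakov.
\newblock On the number of repetition-free words.
\newblock {\em Journal of Applied and Industrial Mathematics}, 1(4):453--462, 2007.

\bibitem{Ochem}
P.~Ochem.
\newblock Doubled patterns are 3-avoidable.
\newblock {\em Electronic Journal of Combinatorics}, 23(1), 2016.

\bibitem{Forced}
M.~Rosenfeld.
\newblock How far away must forced letters be so that squares are still avoidable?
\newblock {\em Mathematics of Computation}, 89:3057--3071, 2020.
\newblock Statements are numbered as in arXiv:1903.04214.

\bibitem{Counting}
M.~Rosenfeld.
\newblock Another approach to non-repetitive colorings of graphs of bounded degree.
\newblock arXiv:2006.09094, 2020.

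\bibitem{Lists4}
M.~Rosenfeld.
\newblock Avoiding squares over words with lists of size three amongst four symbols.
\newblock {\em Mathematics of Computation}, 91:2489--2500, 2022.

\bibitem{Lists3}
M.~Rosenfeld.
\newblock Avoiding squares over words with lists of size three.
\newblock arXiv:2611.26768, 2026.

\bibitem{Thue}
A.~Thue.
\newblock \"Uber unendliche Zeichenreihen.
\newblock {\em Norske Vid. Selsk. Skr. I. Mat. Nat. Kl. Christiania}, 7:1--22, 1906.
\end{thebibliography}
\end{document}
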